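\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\partial}

\begin{document}

\title{A short proof of vorticity growth for\\ axisymmetric Euler flows without swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the growth estimates of Egamberganov and Yao for axisymmetric Euler flows without swirl in $\R^3$. For anti-parallel data, we show that a smoothed version of the vorticity mass within radius $R$ satisfies a Hamilton--Jacobi inequality in the variables $(R,t)$. Integrating it bounds this mass by $C(R^2/t+1/R)$. Their three lower bounds follow from this one estimate, under the original hypotheses and in stronger form. In particular, $\|\omega(\cdot,t)\|_{L^p(\R^3)}\ge c\,t^{1/2}$ for all $1\le p\le\infty$ and all large $t$, in place of $t^{1/4}$ growth in the limsup sense. The proof of the estimate uses integration by parts and the Cauchy--Schwarz inequality, and no bound on the Biot--Savart kernel. We also include a short self-contained proof of their upper bounds.
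\end{abstract}

\maketitle

\section{Introduction}

A solution of the incompressible Euler equations in $\R^3$ is called axisymmetric without swirl if, in cylindrical coordinates, its velocity is $u=u_r(r,z,t)e_r+u_z(r,z,t)e_z$. Its curl is then $-\omega e_\theta$, where $\omega:=\rd_ru_z-\rd_zu_r$, and the equations become
\begin{equation}\label{euler}
(\rd_t+u_r\rd_r+u_z\rd_z)\frac{\omega}{r}=0,\qquad \rd_ru_r+\rd_zu_z=-\frac{u_r}{r}.
\end{equation}
We call $\omega$ the vorticity. By the first equation, proving that $\omega$ grows amounts to proving that it is carried away from the axis. We first recall what is known about this.

\medskip\noindent\textbf{Global solutions and upper bounds.}
Global well-posedness goes back to Ukhovskii--Yudovich \cite{UY}, and Danchin \cite{Danchin} proved it in a class containing all the data considered here. Childress \cite{Childress} predicted that $t^{4/3}$ is the fastest possible growth of $\|\omega\|_{L^\infty}$. This upper bound was proved by Lim--Jeong \cite{LJ} for compactly supported vorticity, and by Shao--Wei--Zhang \cite{SWZ} and Egamberganov--Yao \cite{EY} for two classes of non-compact data. A pair of vortex patches attaining the rate was recently constructed by del Pino--Juneman--Musso--Wei \cite{DJMW}.

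\medskip\noindent\textbf{Lower bounds for anti-parallel data.}
Suppose that $\omega$ is odd in $z$ and non-negative for $z>0$. Choi--Jeong \cite{CJ} found that the radial moment $P_2$ increases and the vertical moment $Z$ decreases (both are defined below), and proved $P_2\gtrsim t^{2/15-}$. Gustafson--Miller--Tsai \cite{GMT} raised this to $t^{3/4-}$. Egamberganov--Yao \cite{EY} reached $t/\log t$, and obtained the first power-law growth of vorticity for smooth compactly supported data:
\begin{equation}\label{EYmain}
\limsup_{t\to\infty}\,t^{-1/4}\|\omega(\cdot,t)\|_{L^p(\R^3)}\ge c>0\qquad\text{for all }1\le p\le\infty.
\end{equation}

For compactly supported data, Cao--Fan--Qin \cite{CFQ} went further. They proved that $P_2\gtrsim t^{3/2-}$ and that the outer radius of the support is $\gtrsim t$ at most times. For the $L^p$ norms they obtained the rate $t^{1/4}(\log t)^{-25/12}$ at all large times, and $t^{1/2}(\log t)^{-3/2}$ on a set of times of density one.

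\subsection{Our results}
Our main purpose is to give a simple proof of \eqref{EYmain}. The same argument yields the other two lower bounds of \cite{EY}. As in that paper, we always assume
\begin{equation}\label{data}
u_0\in L^2(\R^3),\qquad \omega_0,\ \frac{\omega_0}{r}\in L^1(\R^3)\cap L^\infty(\R^3).
\end{equation}
Let $\Pi:=\{(r,z):r>0\}$ and $\Pi^+:=\Pi\cap\{z>0\}$, and set
\[
P_k(t):=\iint_{\Pi}r^k|\omega|\,drdz,\qquad Z(t):=\iint_{\Pi^+}z\,\omega\,drdz,\qquad m_R(t):=\iint_{\Pi^+\cap\{r\le R\}}\omega\,drdz .
\]

\medskip\noindent\textbf{Upper bounds.}
The first statement is \cite[Theorem 1.1]{EY}. We reprove it so that all four theorems of \cite{EY} are covered, but the lower bounds do not depend on it.

\begin{theorem}[Upper bounds]\label{thm:upper}
Assume \eqref{data} and $P_2(0)<\infty$. There is $C=C(u_0)$ such that for all $t\ge0$,
\[
\|u(\cdot,t)\|_{L^\infty}\le C(1+t)^{1/3},\qquad \|\omega(\cdot,t)\|_{L^\infty}\le C(1+t)^{4/3}.
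\]
If $k\ge2$ and $P_k(0)<\infty$, then also $P_k(t)\le C(k,u_0)(1+t)^{(4k-2)/3}$.
\end{theorem}

\noindent\textbf{Lower bounds.}
For the remaining results we add the hypotheses
\begin{equation}\label{odd}
\omega_0(r,-z)=-\omega_0(r,z),\qquad \omega_0\ge0\ \text{ in }\Pi^+,\qquad 0<Z(0)<\infty .
\end{equation}
The condition $Z(0)>0$ only excludes the zero solution.

\begin{theorem}[Linear growth of $P_2$]\label{thm:P2}
Assume \eqref{data}, \eqref{odd} and $P_2(0)<\infty$. There is $c=c(u_0)>0$ such that $P_2(t)\ge P_2(0)+ct$ for all $t\ge0$.
\end{theorem}

This is \cite[Theorem 1.2]{EY} without its logarithmic loss. The next theorem is the main one.

\begin{theorem}[Growth of all $L^p$ norms]\label{thm:Lp}
Assume \eqref{data} and \eqref{odd}. There are $c,t_0>0$, depending only on $u_0$, such that
\[
\|\omega(\cdot,t)\|_{L^p(\R^3)}\ge c\,t^{1/2}\qquad\text{for all }t\ge t_0\text{ and }1\le p\le\infty .
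\]
\end{theorem}

It contains \eqref{EYmain}, which is \cite[Theorem 1.4]{EY}, and it improves both $L^p$ rates from \cite{CFQ} quoted above. We do not recover the bounds of \cite{CFQ} on $P_2$ and on the outer radius, nor their sharper bounds for patches.

\medskip\noindent\textbf{Escape of vorticity.}
Both lower bounds come from the following estimate.

\begin{theorem}[Decay of the vorticity mass in a cylinder]\label{thm:escape}
Assume \eqref{data} and \eqref{odd}. There is an absolute constant $C_*$ such that
\begin{equation}\label{decay}
m_R(t)\le C_*\Big(\frac{R^2}{t}+\frac{Z(0)}{R}\Big)\qquad\text{for all }R,t>0.
\end{equation}
Consequently, for every $R\ge1$,
\begin{equation}\label{timeint}
\int_0^\infty m_R(t)^4\,dt\le C(u_0)R^2 .
\end{equation}
\end{theorem}

In \cite[Theorem 1.5]{EY}, the bound \eqref{timeint} is proved for large $R$ with $R^4$ on the right.

\subsection{Overview of the proof strategy}
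The proof of \eqref{EYmain} in \cite{EY} bounds $-Z'$ from below in terms of $m_R$. It distinguishes two cases according to where the vorticity lies. It uses the elliptic-integral form of the Biot--Savart law on both coordinate axes, and then energy conservation to pass from the plane $z=0$ into the interior. The proof in \cite{CFQ} combines two monotone mixed moments with an exterior energy estimate and kernel bounds.

We instead differentiate the mass itself, after smoothing the cutoff. Put
\begin{equation}\label{defN}
\Phi(r,z):=e^{-z-r^2/2},\qquad N(R,t):=\iint_{\Pi^+}\Phi\Big(\frac rR,\frac zR\Big)\,\omega(r,z,t)\,drdz .
\end{equation}
After an integration by parts, $\rd_tN$ is quadratic in $u$ and $\rd_RN$ is linear in $u$. Up to errors controlled by $-Z'$, the quadratic expression is negative and dominates the square of the linear one:
\[
\rd_tN+c\,(\rd_RN)^2\le -CZ'(t)/R .
\]
Since $-Z'$ is integrable in time, integrating this along curves in the $(R,t)$-plane gives \eqref{decay}. Taking $R\sim t^{1/2}$ then gives the growth.

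The following heuristic, which plays no part in the proof, explains the form of the inequality. If the vorticity were a thin layer on $z=0$, its density would obey the Burgers equation. The mass $M$ within radius $R$ would then solve $\rd_tM+\frac12(\rd_RM)^2=0$, which forces $M\le R^2/(2t)$.

Several ingredients come from earlier work. The monotonicity of $Z$ and $P_2$ is due to \cite{CJ}. The formulas for their derivatives in terms of $u$, the use of the time integrability of $Z'$, and the level-set argument in Section~\ref{sec5} are due to \cite{EY}. Multiplier identities with other weights, including one localized at scale $R$, appear in \cite{CFQ}. Integration along curves is the classical argument behind the Hopf--Lax formula and the Li--Yau Harnack inequality \cite{LY}. What we add is the weight \eqref{defN} and the inequality it satisfies.

\subsection{Organization of the paper}
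Section~\ref{sec2} lists the standard facts that we use, and Section~\ref{sec3} proves the upper bounds. Section~\ref{sec4}, which can be read directly after Section~\ref{sec2}, proves Theorem~\ref{thm:escape}. Theorems~\ref{thm:P2} and~\ref{thm:Lp} are deduced in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{Notation and conventions}
Double integrals are taken with respect to $drdz$, and $L^p$ norms are taken in $\R^3$. For scalar weights, $\nabla=(\rd_r,\rd_z)$. We write
\[
A_0:=\|\omega_0/r\|_{L^\infty},\qquad E_0:=\iint_\Pi r|u_0|^2,\qquad m_0:=\iint_{\Pi^+}\omega_0 .
\]

\subsection{The solution and its flow map}
We use the following standard facts (see \cite{Danchin}, and the summary in \cite[Section 2]{CFQ}). Under \eqref{data} there is a unique global solution with $\omega\in L^\infty_{\rm loc}([0,\infty);L^1\cap L^\infty)$. Its kinetic energy is conserved, and its velocity is
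\begin{equation}\label{BS}
u(x,t)=\frac1{4\pi}\int_{\R^3}\frac{(x-y)\times e_\theta(y)}{|x-y|^3}\,\omega(y,t)\,dy .
\end{equation}
The velocity is bounded and continuous on $\R^3\times[0,T]$ for every $T$, and $u(\cdot,t)\in W^{1,p}(\R^3)$ for $2\le p<\infty$. Also $u_r=0$ on the axis.

The flow map $X_t=(X^r_t,X^z_t)$ of $\Pi$ preserves the measure $r\,drdz$ and transports $\omega/r$. Hence $|\omega|\le A_0r$ at all times, and
\begin{equation}\label{push}
\iint_\Pi f\,|\omega(\cdot,t)|=\iint_\Pi (f\circ X_t)\,|\omega_0|
\end{equation}
whenever either side is defined.

Under \eqref{odd}, uniqueness shows that $\omega$ stays odd in $z$. Then $u_z=0$ on $\{z=0\}$, the quadrant $\Pi^+$ is invariant, and $\omega\ge0$ there with $\iint_{\Pi^+}\omega=m_0>0$. If $\phi$ is smooth, $|\nabla\phi|\le C(1+r)$ and $\phi\,\omega_0$ is integrable, then \eqref{push} and dominated convergence show that $\iint_{\Pi^+}\phi\,\omega$ is $C^1$ in time, with
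\begin{equation}\label{ddt}
\frac{d}{dt}\iint_{\Pi^+}\phi\,\omega=\iint_{\Pi^+}\omega\,u\cdot\nabla\phi .
\end{equation}
For the same reason, $N$ is $C^1$ on $(0,\infty)\times[0,\infty)$.

\section{Upper bounds for the moments, the velocity and the vorticity}\label{sec3}

Step 1 below is a Lagrangian form of the moment estimate in \cite{EY}. Step 2 proves a variant of the velocity inequality of Lim--Jeong \cite[Proposition A.1]{LJ}, which is quoted in \cite{EY}. Constants in this section may depend on $u_0$ and $k$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\textbf{Step 1: The moments.}
By \eqref{push}, $P_k(t)^{1/k}$ is the norm of $X^r_t=r+\int_0^tu_r(X_s,s)\,ds$ in $L^k(|\omega_0|\,drdz)$. Since $|\omega|\le A_0r$, we have $\iint_\Pi|u_r|^k|\omega|\le A_0E_0\|u\|_{L^\infty}^{k-2}$. Minkowski's inequality therefore gives
\begin{equation}\label{mink}
P_k(t)^{1/k}\le P_k(0)^{1/k}+(A_0E_0)^{1/k}\int_0^t\|u(\cdot,s)\|_{L^\infty}^{1-2/k}\,ds .
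\end{equation}
The case $k=2$ shows that $P_2(t)\le C(1+t)^2$.

\smallskip\noindent\textbf{Step 2: The velocity.}
Let $B$ be the ball of radius $\ell\le1$ centered at a point $x\in\R^3$, at distance $r$ from the axis. By Newton's theorem, averaging the kernel $(x-y)/|x-y|^3$ in its first variable over $B$ gives $(x-y)/\max\{|x-y|,\ell\}^3$. So by \eqref{BS}, $u(x)$ differs from the mean of $u$ over $B$ by at most $\int_B|\omega(y)||x-y|^{-2}dy$. By H\"older's inequality,
\[
|u(x)|\le C\ell^{-3/2}\|u\|_{L^2(B)}+C\ell^{1/4}\|\omega\|_{L^4(B)} .
\]
If $r\le2$, take $\ell=1$ to get $|u(x)|\le C$. If $r>2$, then $B$ lies in a wedge of angle $C\ell/r$ about the axis, so it carries at most a fraction $C\ell/r$ of the integral of any non-negative axisymmetric function. Together with $|\omega|\le CA_0r$ on $B$, this gives $\|u\|_{L^2(B)}^2\le C\ell/r$ and $\|\omega\|_{L^4(B)}^4\le C\ell rP_2$. Hence
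\[
|u(x)|\le C(\ell r^{1/2})^{-1}+C(\ell r^{1/2})^{1/2}P_2^{1/4}.
\]
Choosing $\ell=r^{-1/2}(1+P_2)^{-1/6}$, we find $\|u\|_{L^\infty}\le C(1+P_2)^{1/6}\le C(1+t)^{1/3}$.

\smallskip\noindent\textbf{Step 3: Conclusion.}
Inserting this in \eqref{mink} gives $P_k(t)^{1/k}\le C(1+t)^{\frac43-\frac2{3k}}$. Finally,
\[
|\omega(X_t,t)|=\frac{|\omega_0|}{r}X_t^r\le\|\omega_0\|_{L^\infty}+A_0\int_0^t\|u(\cdot,s)\|_{L^\infty}\,ds\le C(1+t)^{4/3}.\qedhere
\]
\end{proof}

\section{Decay of the vorticity mass in a cylinder}\label{sec4}

From now on we assume \eqref{data} and \eqref{odd}, and all double integrals are over $\Pi^+$. In this section $c$ and $C$ are positive absolute constants.

\subsection{Time derivatives of weighted moments}

\begin{lemma}\label{lem:id}
Let $\phi$ be one of the weights $z$, $r^2$, $\Phi$. At each time,
\begin{equation}\label{id}
\begin{aligned}
\iint\omega\,u\cdot\nabla\phi
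={}&\frac12\int_0^\infty(\rd_r\phi\,u_r^2)\big|_{z=0}\,dr-\frac12\int_0^\infty(\rd_z\phi\,u_z^2)\big|_{r=0}\,dz\\
&+\iint\Big[\rd_r\rd_z\phi\,(u_r^2-u_z^2)-\frac{\rd_z\phi}{r}\,u_r^2+\Big(\rd_z^2\phi-\rd_r^2\phi+\frac{\rd_r\phi}{r}\Big)u_ru_z\Big].
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $q:=\frac12(u_z^2-u_r^2)$. The definition of $\omega$ and the second equation in \eqref{euler} give
\[
\omega u_r=\rd_r(u_ru_z)+\rd_zq+\frac{u_ru_z}{r},\qquad
\omega u_z=\rd_rq-\rd_z(u_ru_z)-\frac{u_r^2}{r}.
\]
Multiply these by $\rd_r\phi$ and $\rd_z\phi$ respectively, add, and integrate by parts. Since $u_z=0$ on $\{z=0\}$ and $u_r=0$ on $\{r=0\}$, the result is \eqref{id}.

To justify the integration, note that $u\in H^1(\R^3)$. The bounds $|u_r|/r\le|\nabla u|$ and $\int_0^\infty|u|^2dr\le2\int_0^\infty r|u||\rd_ru|\,dr$ then show that $u_r^2/r$ and $(1+r)|u|^2$ are integrable on $\Pi^+$. So both double integrals in \eqref{id} converge absolutely. Integrate first over $(\varepsilon,L)\times(0,L)$ and let $\varepsilon\to0$, using the continuity of $u$. The flux across the two outer sides has density at most $C(1+r)|u|^2$, so it tends to zero along a sequence $L\to\infty$. The line integrals in \eqref{id} have integrands of one sign and converge monotonically.
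\end{proof}

Taking $\phi=z$ in \eqref{ddt} and \eqref{id}, we recover the formula of \cite{EY},
\begin{equation}\label{D}
D(t):=-Z'(t)=\frac12\int_0^\infty u_z^2\big|_{r=0}\,dz+\iint\frac{u_r^2}{r}.
\end{equation}
Since $D\ge0$ and $Z\ge0$, it follows that
\begin{equation}\label{Dint}
Z(t)\le Z(0),\qquad\int_0^\infty D(t)\,dt\le Z(0).
\end{equation}

\subsection{A Hamilton--Jacobi inequality}

\begin{proposition}\label{prop:HJ}
For all $R>0$ and $t\ge0$, the function $N$ in \eqref{defN} satisfies
\begin{equation}\label{HJ}
\rd_tN+c\,(\rd_RN)^2\le \frac{C\,D(t)}{R}.
\end{equation}
\end{proposition}

\begin{proof}
The rescaled solution $R\,u(Rx,R^2t)$ also satisfies \eqref{data} and \eqref{odd}. This rescaling replaces $N(\lambda,t)$ by $N(\lambda R,R^2t)$ and $D(t)$ by $R\,D(R^2t)$. It is therefore enough to treat $R=1$. Set
\[
G:=\int_0^\infty(r\Phi u_r^2)\big|_{z=0}\,dr+\iint r\Phi u_z^2 .
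\]

Since $\rd_r\Phi=-r\Phi$ and $\rd_z\Phi=-\Phi$, formulas \eqref{ddt} and \eqref{id} give
\[
\rd_tN=-\frac12\int_0^\infty(r\Phi u_r^2)\big|_{z=0}\,dr+\frac12\int_0^\infty(\Phi u_z^2)\big|_{r=0}\,dz
+\iint\Phi\Big[\frac{1+r^2}{r}u_r^2-ru_z^2+(1-r^2)u_ru_z\Big].
\]
By Young's inequality $(1-r^2)u_ru_z\le\frac r2u_z^2+\frac{(1-r^2)^2}{2r}u_r^2$, so the bracket is at most $\frac{3+r^4}{2r}u_r^2-\frac r2u_z^2$. As $(3+r^4)\Phi$ is bounded, comparison with \eqref{D} yields
\begin{equation}\label{Nt}
\rd_tN\le-\tfrac12G+CD .
\end{equation}

Next, $\rd_RN=\iint(r^2+z)\Phi\,\omega$ at $R=1$. Substituting $\omega=\rd_ru_z-\rd_zu_r$ and integrating by parts,
\begin{align*}
\rd_RN={}&\int_0^\infty(r^2\Phi u_r)\big|_{z=0}\,dr-\iint r(2-r^2-z)\Phi u_z\\
&-\int_0^\infty(z\Phi u_z)\big|_{r=0}\,dz+\iint(1-r^2-z)\Phi u_r .
\end{align*}
Every polynomial is integrable against $\Phi$. So by the Cauchy--Schwarz inequality, the two terms in the first line are at most $CG^{1/2}$ in absolute value, and the two in the second line are at most $CD^{1/2}$. Thus $(\rd_RN)^2\le C(G+D)$. Adding a small multiple of this to \eqref{Nt} proves \eqref{HJ}.
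\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
Fix $R,t>0$. For $0<s<t/2$, we follow $N$ along the curve
\[
\rho(\tau):=R\Big(\frac{\tau-s}{t-s}\Big)^{2/3},\qquad s<\tau\le t .
\]
The exponent is chosen to make both $(\rho')^2$ and $1/\rho$ integrable. By \eqref{HJ},
\[
\frac{d}{d\tau}N(\rho(\tau),\tau)\le\rho'\,\rd_RN-c\,(\rd_RN)^2+\frac{CD}{\rho}\le\frac{(\rho')^2}{4c}+\frac{CD}{\rho}.
\]
Since $\omega\le A_0r$, we have $N(\rho,\tau)\le A_0\rho^3$, which tends to $0$ as $\tau\downarrow s$. Also $\int_s^t(\rho')^2d\tau=\frac{4R^2}{3(t-s)}\le\frac{8R^2}{3t}$. Integrating over $(s,t)$, we obtain
\[
N(R,t)\le\frac{CR^2}{t}+\frac{Ct^{2/3}}{R}\int_s^t\frac{D(\tau)}{(\tau-s)^{2/3}}\,d\tau .
\]
Now average over $s\in(0,t/2)$. Using $\int_0^\tau(\tau-s)^{-2/3}ds\le3t^{1/3}$ and \eqref{Dint}, we get
\[
N(R,t)\le C\Big(\frac{R^2}{t}+\frac{Z(0)}{R}\Big).
\]
The weight in $N(R,t)$ is at least $e^{-3/2}$ on the square $\{r\le R,\ z\le R\}$, and the mass of $\omega$ in $\{z>R\}$ is at most $Z(0)/R$. Hence $m_R(t)\le e^{3/2}N(R,t)+Z(0)/R$, and \eqref{decay} follows.

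Since $m_R$ is non-decreasing in $R$, we may apply \eqref{decay} at the radius $R+(Z(0)t)^{1/3}$ to find
\[
m_R(t)\le C\big(R^2t^{-1}+Z(0)^{2/3}t^{-1/3}\big).
\]
Using this for $t\ge R^2$ and $m_R\le m_0$ for $t\le R^2$, we obtain
\[
\int_0^\infty m_R(t)^4\,dt\le(m_0^4+C)R^2+CZ(0)^{8/3}R^{-2/3},
\]
which gives \eqref{timeint} for $R\ge1$.
\end{proof}

\section{Growth of the radial moment and of the $L^p$ norms}\label{sec5}

Let $\kappa:=(m_0/(4C_*))^{1/2}$. Taking $R=\kappa t^{1/2}$ in \eqref{decay}, we find $t_0=t_0(m_0,Z(0))>0$ such that
\begin{equation}\label{half}
\iint_{\{r>\kappa t^{1/2}\}}\omega(\cdot,t)\ge\frac{m_0}{2}\qquad\text{for all }t\ge t_0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:P2}]
By \eqref{half}, $P_2(t)\ge\kappa^2m_0t$ for $t\ge t_0$. It remains to treat bounded time intervals. Since $P_2=2\iint r^2\omega$, formulas \eqref{ddt} and \eqref{id} show that $P_2$ is $C^1$, with
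\[
P_2'(t)=2\int_0^\infty r\,u_r(r,0,t)^2\,dr .
\]
To see that this is positive, take $x=(r,0,0)$ with $r>0$ in \eqref{BS}, and let $\theta$ be the angular coordinate of $y$. Then
\[
u_r(r,0,t)=\frac1{4\pi}\int_{\R^3}\frac{y_3\,\omega(y,t)\cos\theta}{|x-y|^3}\,dy>0 .
\]
Indeed, $y_3\omega$ is non-negative, axisymmetric and not identically zero, and for $|\theta|<\pi/2$ the point at angle $\theta$ is closer to $x$ than the point at angle $\pi-\theta$.

Thus $(P_2(t)-P_2(0))/t$ extends to a positive continuous function on $[0,\infty)$, whose lower limit at infinity is positive. It is therefore bounded below by some $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
By dominated convergence, there is $\delta>0$ such that the mass of $\omega_0$ in $\Pi^+\cap\{\omega_0/r<\delta\}$ is at most $m_0/4$. By \eqref{push} and the transport of $\omega/r$, the same bound holds at every time. So for $t\ge t_0$, by \eqref{half}, the set
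\[
S_t:=\{(r,z)\in\Pi^+:\ r>\kappa t^{1/2},\ \omega(r,z,t)\ge\delta r\}
\]
carries mass at least $m_0/4$. Since $\omega\le A_0r$, the solid obtained by rotating $S_t$ about the axis has volume $2\pi\iint_{S_t}r\ge\pi m_0/(2A_0)$. On this solid, $\omega\ge\delta\kappa t^{1/2}$. Therefore
\[
\|\omega(\cdot,t)\|_{L^p(\R^3)}\ge\min\Big\{1,\frac{\pi m_0}{2A_0}\Big\}\,\delta\kappa\,t^{1/2}\qquad\text{for all }1\le p\le\infty.\qedhere
\]
\end{proof}

\end{document}
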